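\documentclass[10pt]{amsart}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
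\allowdisplaybreaks

\begin{document}
\title[Waning immunity on DGMs]{Global Stability of Epidemics with Waning Immunity on Digraph Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean field limit of a large epidemic network is a Vlasov equation (VE) on a digraph measure (DGM). Can the structure of the network keep the epidemic from settling down? For the classical models with permanent immunity the answer is no. With waning immunity, to our knowledge, the answer was known only in restricted parameter ranges, even for finite networks. We settle the question for the SEIRS and SIRS models, with heterogeneous rates, disease-induced mortality, saturating incidence and bounded transmission delays. We prove that (i) on every DGM a uniformly positive endemic equilibrium, whenever it exists, is globally exponentially stable, and (ii) on every undirected DGM, dense or sparse, uniformly seeded epidemics converge almost everywhere to the maximal equilibrium. In particular, the endemic equilibrium of the multi-group SEIRS model on a finite strongly connected digraph is globally asymptotically stable whenever $\cR_0>1$. The proofs rest on an explicit entropy identity at a single vertex, which does not involve the network. The conclusion is not inherited from homogeneous mixing: with sufficiently many latent stages, a directed cycle destabilizes an equilibrium which is stable for a single group.
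\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean field limits replace a large network of interacting units by a single equation on a graph limit. One reason for deriving them is to learn how the network shapes the long time behaviour. Let us make this concrete for the multi-group SEIRS model
\begin{equation}\label{finite}
\begin{aligned}
\dot S_x&=\Lambda_x-\lambda_xS_x+\sigma_xR_x-d_{1,x}S_x,&\qquad
\dot E_x&=\lambda_xS_x-(\iota_x+d_{2,x})E_x,\\
\dot I_x&=\iota_xE_x-(\gamma_x+d_{3,x})I_x,&
\dot R_x&=\gamma_xI_x-(\sigma_x+d_{4,x})R_x .
\end{aligned}
\end{equation}
Here $x$ runs over the vertices of a finite weighted digraph $(a_{xy})$, and $\lambda_x=\sum_ya_{xy}I_y$ is the force of infection. The variables count susceptible, exposed, infectious and recovered individuals, and $\sigma_x$ is the rate at which immunity is lost. If the digraph is strongly connected and the basic reproduction number $\cR_0$ exceeds one, there is a unique endemic equilibrium.

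Whether this equilibrium attracts every epidemic is far from obvious. The loop $S\to E\to I\to R\to S$ is a feedback with a lag, and a directed cycle in the network can add an arbitrary phase shift. Both are standard sources of oscillations. We show that they never produce oscillations in \eqref{finite}, and we extend this to the mean field limit on dense and sparse graph limits.

\subsection{Brief review of epidemics on networks and graph limits}

The method of Neunzert \cite{N84} for Vlasov equations (VEs) was carried over to graphons in \cite{KM18} and to graphops in \cite{GK22}; see also \cite{JPS25} and the survey \cite{AP24}. Kuehn and Xu \cite{KX22} represent a graph limit by a measure-valued function $x\mapsto\eta_x$, a \emph{digraph measure} (DGM). They prove well-posedness and approximation on bounded time intervals, with the multi-group SEIRS model as one of their applications. The influence of the network on the long time dynamics is left there for later work.

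Without immunity (SIS) the system is monotone. Its global dynamics is known on finite networks \cite{LY76} and on general kernels \cite{DDZ22}. With permanent immunity ($\sigma=0$), global stability on finite networks was a long-standing problem until Guo, Li and Shuai \cite{GLS06,GLS08} solved it. They add up Lyapunov functions built from $u-1-\log u$, as used for one group in \cite{KW02}, with weights determined by the digraph. Delays and infinite-dimensional versions are treated in \cite{Mc10,T11}.

With waning immunity the system is not monotone, and those Lyapunov functions do not decrease. For a \emph{single} SEIRS group of constant size, global stability was conjectured in \cite{LHL87}, proved in part in \cite{LMD99}, and completed in \cite{CY12}. These proofs use geometric criteria for low-dimensional systems. For \emph{several} groups, the results we know of, beginning with Thieme \cite{T85}, restrict the parameters. For instance, they require weak coupling between groups or small recovery rates \cite{LS93}, or inequalities of the type $d_1S^*\ge\sigma R^*$ at the equilibrium \cite{MEK13}; see also \cite{OB21}. Restrictions of the last type are also used for one SIRS group with a transmission delay \cite{ENM12}.

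\subsection{Contribution and main challenges}

We remove these restrictions. Our only condition relating the rates is that infected and recovered individuals do not die more slowly than susceptible ones. The network is an arbitrary DGM, with no continuity, density or compactness assumption.

The main challenge is the flow from $R$ back to $S$. In the derivative of the usual Lyapunov function it produces a term which has no sign and is of the same order as the dissipation. No soft argument can dispose of it. Three immune stages already give periodic solutions in one group \cite{HSD81}, and Theorem~\ref{th-C} below shows that stability in one group need not survive on a network. We control this term by a new inequality on the simplex of population fractions (Lemma~\ref{le-key}).

Two further difficulties arise. Disease-induced mortality makes the population size a dynamical variable, so the state does not stay on a simplex. Moreover, a DGM has in general no Perron eigenvector, and its orbits need not be precompact, so neither the weights of \cite{GLS08} nor LaSalle's principle is available.

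\subsection{Comparison with works in the literature}

\begin{enumerate}
\item[$\bullet$] The function $u-1-\log u$, and the principle that vertex inequalities of a common form can be combined over a network, are due to the works cited above, in particular \cite{GLS08,T11}. Maximal equilibria are used for SIS in \cite{DDZ22}. What is new is the vertex identity in the presence of waning immunity (Proposition~\ref{prop-diss}), and its consequences.
\item[$\bullet$] Compared with \cite{CY12}, we allow arbitrarily many groups, excess mortality and delays. Compared with \cite{T85,LS93,MEK13,ENM12}, we need no smallness of the coupling or of the rates, and no condition on the equilibrium.
\item[$\bullet$] Compared with \cite{KX22}, our results concern infinite times. In return we take autonomous linear transition rates, and an incidence which is linear in $S$.
\end{enumerate}

\section{Overview of the main results}

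\subsection{Summary of main results}

\subsubsection*{Assumptions}

We write $\phi=(S,E,I,R)$ for a state and $|\cdot|$ for the $\ell_1$-norm.

\medskip
\noindent$\mathbf{(A1)}$ $X$ is a standard Borel space and $\bar\tau\ge0$. The family $(\eta_x)_{x\in X}$ of positive measures on $X\times[0,\bar\tau]$ is measurable and has uniformly bounded mass. We put $Au(x)=\int u(y)\,\eta_x(\rd y,\rd\tau)$.

\medskip
\noindent$\mathbf{(A2)}$ The functions $S^0,\iota,\gamma,\sigma,d_1,\dots,d_4$ on $X$ are bounded and measurable. The first four are bounded away from zero, and $d_1\le\min\{d_2,d_3,d_4\}$. Either $\inf d_1>0$ (\emph{open population}) or $d_1=\dots=d_4\equiv0$ (\emph{closed population}).

\medskip
\noindent$\mathbf{(A3)}$ $\beta\colon\R_+\to\R_+$ is non-decreasing and concave, with $\beta(0)=0$ and $\beta'(0)=1$.

\medskip
\noindent$\mathbf{(A4)}$ The initial history $(\nu_t)_x$, $t\in[-\bar\tau,0]$, $x\in X$, is a measurable family of probability measures on $Y_x$. For an open population $Y_x=\{\phi\in\R^4_+\colon|\phi|\le M\}$ with a fixed $M\ge\sup S^0$. For a closed population $Y_x=\{\phi\in\R_+^4\colon|\phi|=S^0(x)\}$.

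\medskip
\noindent$\mathbf{(A5)}$ There is $t_0\ge0$ such that the solution satisfies $\inf_{x\in X}\int I\,\rd(\nu_{t_0})_x>0$.

\medskip
In $\mathbf{(A1)}$ the variable $\tau$ is a transmission delay; for $\bar\tau=0$ we recover the DGMs of \cite{KX22}. In $\mathbf{(A2)}$, $S^0$ is the disease-free population, so the influx is $\Lambda=d_1S^0$. Mass action is the case $\beta(I)=I$ of $\mathbf{(A3)}$. Fibres of other masses than one can be reduced to $\mathbf{(A4)}$ by absorbing the masses into $\eta$. Assumption $\mathbf{(A5)}$ says that the infection has reached the whole network. On a finite strongly connected digraph it holds for every non-trivial epidemic.

\subsubsection*{Equation of characteristics}

The VE is $\partial_t(\nu_t)_x+\operatorname{div}_\phi\bigl((\nu_t)_x\,V(t,x,\cdot)\bigr)=0$, where $\dot\phi=V(t,x,\phi)$ stands for
\begin{equation}\label{charac}
\begin{aligned}
\dot S&=d_1(S^0-S)-\lambda S+\sigma R,&\qquad \dot E&=\lambda S-(\iota+d_2)E,\\
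\dot I&=\iota E-(\gamma+d_3)I,& \dot R&=\gamma I-(\sigma+d_4)R,
\end{aligned}
\end{equation}
with coefficients evaluated at $x$ and
\begin{equation}\label{force}
\lambda(t,x)=\int\Bigl(\int\beta(I)\,\rd(\nu_{t-\tau})_y\Bigr)\eta_x(\rd y,\rd\tau).
\end{equation}
As in \cite{N84,KX22}, a \emph{solution} is a family such that $(\nu_t)_x$ is the image of $(\nu_0)_x$ under the flow $\varphi\mapsto\phi(t,x,\varphi)$ of \eqref{charac}. For finite $X$, Dirac fibres, mass action and no delay, this is \eqref{finite}.

\subsubsection*{Equilibria}

Define the functions
\[
\kappa=\frac{\iota\gamma\sigma}{(\iota+d_2)(\gamma+d_3)(\sigma+d_4)},\qquad
b=\frac{\iota S^0}{(\iota+d_2)(\gamma+d_3)} .
\]
Thus $\kappa$ is the probability that an infected individual becomes susceptible again. Let $\Theta=(1-\kappa)/d_1$ for an open population, and $\Theta=\iota^{-1}+\gamma^{-1}+\sigma^{-1}$ for a closed one. For a constant force $\lambda$, the rest point of \eqref{charac} in $Y_x$ has $S=S^0/(1+\Theta\lambda)$ and $I=b\lambda/(1+\Theta\lambda)$. Equilibria therefore correspond to fixed points of
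\[
\cT u=\frac{b\,A\beta(u)}{1+\Theta\,A\beta(u)},\qquad u\colon X\to\R_+ .
\]
There is a largest fixed point $I^*$ (Proposition~\ref{prop-eq}). We put $\lambda^*=A\beta(I^*)$ and call the corresponding state $\phi^*=(S^*,E^*,I^*,R^*)$ the \emph{maximal equilibrium}. The \emph{next generation operator} is $\cK u=b\,Au$.

\begin{maintheorem}\label{th-A}
Assume $\mathbf{(A1)}$--$\mathbf{(A4)}$.
\begin{enumerate}
\item[\textnormal{(i)}] If $I^*(x)=0$, then $\phi(t,x,\varphi)\to\phi^*(x)=(S^0(x),0,0,0)$ for all $\varphi\in Y_x$.
\item[\textnormal{(ii)}] We have $\inf I^*>0$ if and only if
\begin{equation}\label{super}
\inf_{x\in X}\cK^N1(x)>1\quad\text{for some } N\in\N .
\end{equation}
In this case $\phi^*$ is Lyapunov stable. Moreover, there is $\delta>0$ such that every solution satisfying $\mathbf{(A5)}$ obeys, for some $C<\infty$,
\begin{equation}\label{exp}
\sup_{x\in X}\sup_{\varphi\in Y_x}|\phi(t,x,\varphi)-\phi^*(x)|\le C\re^{-\delta t},\qquad t\ge0 .
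\end{equation}
\end{enumerate}
\end{maintheorem}

Stability is meant with respect to $\sup_x\sup\{|\phi-\phi^*(x)|\colon\phi\in\supp(\nu_t)_x\}$. The estimate \eqref{exp} implies exponential convergence of $\nu_t$ to $\delta_{\phi^*}$ in the uniform bounded Lipschitz metric $d_\infty$ of \cite{KX22}.

On a sparse graph limit, \eqref{super} may fail although the disease is endemic, because $I^*$ can be arbitrarily small on poorly connected parts of the network. For undirected networks no such condition is needed. We call $\eta$ \emph{symmetric} with respect to a probability measure $\mu_X$ on $X$ if the measure $\mu_X(\rd x)\,\eta_x(\rd y\times[0,\bar\tau])$ on $X^2$ is symmetric.

\begin{maintheorem}\label{th-B}
Assume $\mathbf{(A1)}$--$\mathbf{(A5)}$, and let $\eta$ be symmetric with respect to $\mu_X$. Then $(\nu_t)_x$ converges weakly to $\delta_{\phi^*(x)}$ as $t\to\infty$, for $\mu_X$-a.e.\ $x\in X$.
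\end{maintheorem}

Both theorems also hold for the SIRS model (Remark~\ref{re-SIRS}). They depend on the number of stages, as the last result shows. Consider a closed population with mass action in which an infected individual passes through $L-1$ latent stages and one infectious stage, each left at rate $L$. It then enters an immune stage, which is left at rate $\sigma$.

\begin{maintheorem}\label{th-C}
There are $L$, $\sigma$ and a contact rate with the following property. The endemic equilibrium of a single group is linearly asymptotically stable, but that of a directed cycle of $N$ such groups is linearly unstable for all large $N$.
\end{maintheorem}

\subsection{Brief description of methods}

We regard a vertex as a system with input $\lambda$ and output $I$, and look for a dissipation inequality in the sense of Willems \cite{W72}. With $\Psi(u)=u-1-\log u$, we construct a non-negative function $W$ such that, up to exponentially small errors,
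\[
\dot W\le\Psi(\lambda/\lambda^*)-\Psi(I/I^*)
\]
for \emph{every} input. The network enters only through Jensen's inequality, because $\lambda/\lambda^*$ is an average of normalized outputs.

The function $W$ is a weighted sum of values of $\Psi$ at six affine functions of the state. Three choices make it decrease. First, the latent and infectious stages may be interchanged without changing the output, and we put the faster one first. Second, we measure the population size with weights which attribute all excess mortality to the second of these stages. Third, we give the recovered class a particular weight, namely $\kappa$ times the weighted share of the two infected stages.

\subsection*{Outline of the paper}

Section~\ref{sect-prelim} contains preliminaries. The vertex identity is established in Section~\ref{sect-vertex} and transferred to the VE in Section~\ref{sect-VE}. Applications and open questions follow in Sections~\ref{sect-appl} and~\ref{sect-disc}. The main results are proved in Section~\ref{sect-proof}, and the proofs of auxiliary statements are appended.

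\section{Preliminaries}\label{sect-prelim}

\subsection*{Notation}
The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $\beta$ and on the bounds in $\mathbf{(A1)}$--$\mathbf{(A4)}$. Under \eqref{super} they may also depend on a lower bound for $I^*$. We write $\one=(1,1,1,1)$.

\subsection*{The entropy function}
The function $\Psi(u)=u-1-\log u$, with $\Psi(0)=\infty$, is convex and non-negative. On compact subsets of $(0,\infty)$ it is comparable to $(u-1)^2$. For $u,v>0$ and $\theta>-1$,
\begin{gather}
(1-1/v)(u-v)=\Psi(u)-\Psi(v)-\Psi(u/v),\label{three}\\
\Psi(u)+\theta(u-1)+\Psi(1+\theta)=\Psi((1+\theta)u)\ge0.\label{young}
\end{gather}
We also use the elementary inequalities
\begin{equation}\label{elem}
\begin{gathered}
\Psi(1+\theta)\le\theta^2/2\quad(\theta\ge0),\qquad
\Psi(1+\theta)\ge\theta^2/2\quad(-1<\theta\le0),\\
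\Psi(u)\ge\Psi(1/u)\quad(u\ge1).
\end{gathered}
\end{equation}
Finally, let
\[
f(r,s)=r/s-r+\log s=\Psi(r/s)-\Psi(r),\qquad r,s>0.
\]
This function is affine in $r$, and for $n>0$
\begin{equation}\label{f}
f(r,s)=\Psi(1/s)+(r-1)(1/s-1),\qquad f(r,s)=f(r/n,s/n)+f(r,n).
\end{equation}

\subsection*{Solutions and equilibria}

\begin{proposition}\label{prop-wp}
Assume $\mathbf{(A1)}$--$\mathbf{(A4)}$. The VE has a unique global solution. The sets $Y_x$ are positively invariant, and every characteristic satisfies $|\phi|\le S^0+C\re^{-ct}$ for $t\ge0$ and $S\ge c$ for $t\ge1$.
\end{proposition}

\begin{proposition}\label{prop-eq}
Assume $\mathbf{(A1)}$--$\mathbf{(A3)}$. The map $\cT$ has a measurable fixed point $I^*$ such that $u\le I^*$ for every bounded measurable $u\ge0$ with $u\le\cT u$. Moreover, $c\le S^*\le C$, $\lambda^*\le C$, and $E^*,I^*,R^*$ lie between $c\lambda^*$ and $C\lambda^*$. We have $\inf I^*>0$ if and only if \eqref{super} holds.
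\end{proposition}

The proofs are given in Appendix~\ref{app-prelim}.

\section{A dissipation identity at a single vertex}\label{sect-vertex}

\subsection{An inequality on the simplex}

The following lemma is the core of the paper.

\begin{lemma}\label{le-key}
Let $0<\kappa\le1$. Let $w_0,w_2,w_3>0$ and $w_1\ge0$ have sum one and satisfy $\sqrt\kappa\,w_1\le w_2$, and put $p=w_1+w_2$. For positive $s,e,i,r$ with $w_0s+w_1e+w_2i+w_3r=1$, define
\[
\cE(s,e,i,r)=f(r,s)+\kappa^{-1}\Psi(e/i)+p\,(1/r-1)(i-r).
\]
Then $\cE(s,e,i,r)\ge w_3\,r\,\Psi(1/r)$.
\end{lemma}

\begin{proof}
Let $\theta=1/r-1>-1$. We have $\Psi(r)+\Psi(1/r)=\theta(1-r)$, and the constraint reads
\begin{equation}\label{constraint}
1-r=w_0(s-r)+w_1(e-i)+p(i-r).
\end{equation}
Hence
\begin{equation}\label{split}
\cE=\Psi(1/r)+\bigl[\Psi(r/s)-\theta w_0(s-r)\bigr]+\bigl[\kappa^{-1}\Psi(e/i)-\theta w_1(e-i)\bigr].
\end{equation}
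Put $\Gamma(v)=\Psi(1+\theta v)$ for $v\in[0,1]$. This function is convex and non-negative, with $\Gamma(0)=0$. It is therefore non-decreasing and superadditive, and $\Gamma(v)\le v\,\Gamma(1)=v\,\Psi(1/r)$.

The first bracket in \eqref{split} equals $\Psi(r/s)+\theta w_0s\,(r/s-1)$. By \eqref{young} it is at least $-\Gamma(w_0s)$. We claim that the second bracket is at least $-\Gamma(w_1e+w_2i)$. There are three cases.
\begin{enumerate}
\item[(i)] If $\theta(e-i)\le0$, the bracket is non-negative.
\item[(ii)] If $\theta>0$ and $e>i$, then by \eqref{elem} and \eqref{young} it is at least
\[
\Psi(i/e)+\theta w_1e\,(i/e-1)\ge-\Gamma(w_1e).
\]
\item[(iii)] If $\theta<0$ and $e<i$, it equals $\kappa^{-1}\bigl[\Psi(e/i)+\kappa|\theta|w_1i\,(e/i-1)\bigr]$. By \eqref{young} and \eqref{elem} this is at least
\[
-\kappa^{-1}\Psi(1+\kappa|\theta|w_1i)\ge-\tfrac12\kappa(\theta w_1i)^2\ge-\tfrac12(\theta w_2i)^2\ge-\Gamma(w_2i).
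\]
\end{enumerate}
The claim follows since $\Gamma$ is non-decreasing. By superadditivity,
\[
\cE\ge\Gamma(1)-\Gamma(w_0s+w_1e+w_2i)=\Gamma(1)-\Gamma(1-w_3r)\ge w_3r\,\Gamma(1).\qedhere
\]
\end{proof}

\subsection{The vertex system}

Fix numbers with
\begin{equation}\label{param}
k_0>0,\quad k_1\ge k_2>d\ge0,\quad k_3>d,\quad 0<\kappa\le\prod_{a=1}^3(1-d/k_a).
\end{equation}
For a locally bounded measurable function $j$ of time, consider the linear system for $z=(s,e,i,r)$,
\begin{equation}\label{vertex}
\begin{aligned}
\dot s&=k_0(1-\kappa+\kappa r-j)+d(1-s),&\qquad\dot e&=k_1(j-e),\\
\dot i&=k_2(e-i),&\dot r&=k_3(i-r).
\end{aligned}
\end{equation}
When $j$ is the normalized incidence, $q=j/s$ is the normalized force of infection. Let $w_0,\dots,w_3$ be the positive weights with sum one such that
\[
w_1k_1=w_0k_0,\qquad w_2k_2=w_1(k_1-d),\qquad w_3(k_3-d)=\kappa w_0k_0,
\]
and let $p=w_1+w_2$. By \eqref{param}, $w_2/w_1\ge1-d/k_1\ge\sqrt\kappa$, so Lemma~\ref{le-key} applies. Also by \eqref{param},
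\[
\alpha:=w_2(k_2-d)-w_3k_3=w_0k_0\Bigl[\Bigl(1-\frac d{k_1}\Bigr)\Bigl(1-\frac d{k_2}\Bigr)-\frac{\kappa}{1-d/k_3}\Bigr]\ge0 .
\]
Define
\begin{equation}\label{nm}
n=w_0s+w_1e+w_2i+w_3r,\qquad m=n+\frac{\alpha(r-1)+d(n-1)}{k_3-d}.
\end{equation}
Substitution in \eqref{vertex} gives
\begin{equation}\label{nm-dot}
\dot n=d(1-n)+\alpha(1-i),\qquad \dot m=k_3(n-m).
\end{equation}
If $\alpha=0$ we only consider solutions with $n\equiv m\equiv1$, and all terms containing $1/\alpha$ below are omitted.

\begin{proposition}\label{prop-diss}
Suppose that $j,s,e,i,r,m$ are positive. Let
\begin{align*}
W&=\frac{\Psi(s)}{k_0}+\frac{\Psi(e)}{k_1}+\frac{\Psi(i)}{k_2}
+\kappa\Bigl[\frac{p\,\Psi(r)}{k_3}+\frac{p\,\Psi(n)}{\alpha}+\frac{(1-p)(k_3-d)\Psi(m)}{\alpha k_3}\Bigr],\\
D&=\Psi(j/e)+(1-\kappa)\Psi(1/s)+\frac{d\,(1-s)^2}{k_0\,s}\\
&\qquad+\kappa\Bigl[\cE(z/n)+\Psi(1/n)+\frac{d\,(1-n)^2}{\alpha\,n}+\frac{(1-p)(k_3-d)(m-n)^2}{\alpha\,mn}\Bigr].
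\end{align*}
All terms in $W$ and $D$ are non-negative, and for almost every $t$
\begin{equation}\label{diss}
\dot W=\Psi(q)-\Psi(i)-D .
\end{equation}
\end{proposition}

\begin{proof}
Non-negativity follows from Lemma~\ref{le-key}. Let $W_0$ be the sum of the first three terms of $W$. For every $\tilde r>0$ we have
\[
(1-1/s)(\tilde r-j)=\Psi(q)-\Psi(j)-f(\tilde r,s).
\]
We take $\tilde r=1-\kappa+\kappa r$, for which $f(\tilde r,s)=(1-\kappa)\Psi(1/s)+\kappa f(r,s)$, and apply \eqref{three} to the equations for $e$ and $i$. This gives
\begin{multline}\label{W0}
\dot W_0=\Psi(q)-\Psi(i)-\Psi(j/e)-(1-\kappa)\Psi(1/s)-\frac{d\,(1-s)^2}{k_0\,s}\\
-\bigl[\kappa f(r,s)+\Psi(e/i)\bigr].
\end{multline}
By \eqref{f} and the definition of $\cE$, the last bracket is $\kappa$ times
\begin{align*}
&\cE(z/n)+f(r,n)-p\,(1/r-1/n)(i-r)\\
&\quad=\cE(z/n)+\Psi(1/n)+\frac p{k_3}\frac{\rd}{\rd t}\Psi(r)+\bigl[p(i-1)+(1-p)(r-1)\bigr](1/n-1).
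\end{align*}
If $\alpha=0$, the last term vanishes and the proof is complete. If $\alpha>0$, then \eqref{nm} and \eqref{nm-dot} yield
\begin{align*}
\alpha(i-1)(1/n-1)&=\frac{\rd}{\rd t}\Psi(n)+\frac{d\,(1-n)^2}{n},\\
\alpha(r-1)(1/n-1)&=(k_3-d)(m-n)(1/n-1)+\frac{d\,(1-n)^2}{n},\\
(m-n)(1/n-1)&=\frac1{k_3}\frac{\rd}{\rd t}\Psi(m)+\frac{(m-n)^2}{mn}.
\end{align*}
Inserting these identities into \eqref{W0} proves \eqref{diss}.
\end{proof}

\begin{lemma}\label{le-coercive}
Suppose that $k_0$, $\kappa$, $k_a$, $k_a-d$ $(a=1,2,3)$ and $j,s,e,i,r,n,m$ lie in $[c,C]$, and that $d\ge c$ or $\alpha=0$. Then there is $\varepsilon\in(0,1)$, depending only on $c$ and $C$, such that
\[
D\ge\varepsilon W+\varepsilon\Psi(q),\qquad W\ge\varepsilon|z-\one|^2 .
\]
\end{lemma}

\begin{proof}
Write $z/n=(s',e',i',r')$. Lemma~\ref{le-key} gives $\cE(z/n)\ge c(r'-1)^2$. Young's inequality in \eqref{split} gives
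\[
\cE(z/n)\ge c(s'-r')^2+c(e'-i')^2-C(r'-1)^2 .
\]
By \eqref{constraint}, these three squares also control $(i'-r')^2$. Hence $\cE(z/n)\ge c|z/n-\one|^2$. Using the terms $\Psi(1/n)$, $\Psi(j/e)$ and $d(1-n)^2/(\alpha n)$ of $D$, we obtain
\[
D\ge c\bigl(|z-\one|^2+(j-1)^2+(n-1)^2/\alpha\bigr).
\]
The right-hand side controls $\Psi(q)$. It also controls $W$, since $|m-1|\le C|n-1|+C\alpha|r-1|$ and $\alpha\le C$. The lower bound for $W$ comes from its first four terms.
\end{proof}

\section{Vlasov equation on the DGMs}\label{sect-VE}

In this section we assume $\mathbf{(A1)}$--$\mathbf{(A4)}$ and put $X_+=\{x\colon I^*(x)>0\}$. To the characteristic starting at $\varphi\in Y_x$, with $x\in X_+$, we attach the solution $z=z(t,x,\varphi)$ of \eqref{vertex} with
\begin{gather*}
j=\frac{\lambda S}{\lambda^*S^*},\qquad z(0)=(S^0/S^*,0,0,0),\qquad k_0=\lambda^*,\qquad d=d_1,\\
k_1=\max\{\iota+d_2,\gamma+d_3\},\qquad k_2=\min\{\iota+d_2,\gamma+d_3\},\qquad k_3=\sigma+d_4,
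\end{gather*}
and $\kappa=\kappa(x)$. The conditions \eqref{param} hold because $d_1\le d_2,d_3,d_4$. Thus $z$ is the response of an initially disease-free vertex to the true incidence, with the faster infected stage put first. It follows the true characteristic up to a transient.

\begin{lemma}\label{le-aux}
Uniformly in $x\in X_+$ and $\varphi\in Y_x$, the following hold.
\begin{enumerate}
\item[\textnormal{(i)}] $|S-S^*s|\le C\re^{-ct}$, $\;0\le I-I^*i\le C\re^{-ct}$, and $|\phi-\phi^*|\le C|z-\one|+C\re^{-ct}$.
\item[\textnormal{(ii)}] $0\le j,e,i,r\le C/\lambda^*$, $\;\alpha\le C\lambda^*$, and $|n-1|+|m-1|\le C\alpha/\lambda^*$.
\item[\textnormal{(iii)}] There is $t_*\in[1,C]$ such that $s,n,m\in[c,C]$ for $t\ge t_*$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app-aux}. By (ii), $n\equiv m\equiv1$ when $\alpha=0$, as required in Section~\ref{sect-vertex}.

The next lemma is the point at which the network enters the entropy balance. For $x\in X_+$ define the probability measure
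\[
P_x(\rd y,\rd\tau)=\frac{\beta(I^*(y))}{\lambda^*(x)}\,\eta_x(\rd y,\rd\tau).
\]

\begin{lemma}\label{le-jensen}
Let $x\in X_+$, and suppose that $\eta_x$ is concentrated on $X_+\times[0,\bar\tau]$. Put $h(t,y)=\int\Psi(i(t,y,\varphi))\,\rd(\nu_0)_y(\varphi)$. Then for $t\ge t_*+\bar\tau$ and $\varphi\in Y_x$,
\[
\Psi(q(t,x,\varphi))\le\int\Bigl(h(t-\tau,y)+\frac{C\re^{-ct}}{\lambda^*(y)}\Bigr)P_x(\rd y,\rd\tau)+\frac{C\re^{-ct}}{\lambda^*(x)} .
\]
\end{lemma}

\begin{proof}
We have $q=(\lambda/\lambda^*)\,v$ with $v=S/(S^*s)$, and $|v-1|\le C\re^{-ct}$ by Lemma~\ref{le-aux}. Since $\Psi(uv)-\Psi(u)=u(v-1)-\log v$, it follows that
\[
\Psi(q)\le\Psi(\lambda/\lambda^*)+C\re^{-ct}/\lambda^*.
\]
By \eqref{force}, $\lambda/\lambda^*$ is the average of $\beta(I)/\beta(I^*(y))$ with respect to $(\nu_{t-\tau})_y$ and $P_x$. By $\mathbf{(A3)}$ this ratio lies between $1$ and $I/I^*$. So its $\Psi$-value is at most $\Psi(I/I^*)$. Finally, $I/I^*\ge i$ gives
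\[
\Psi(I/I^*)\le\Psi(i)+(I/I^*-i)\le\Psi(i)+C\re^{-ct}/\lambda^*.
\]
Jensen's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{le-persist}
Assume in addition $\mathbf{(A5)}$.
\begin{enumerate}
\item[\textnormal{(i)}] On every compact subinterval of $[t_0+\bar\tau+2,\infty)$, the functions $j,e,i,r$ are bounded away from zero, uniformly in $x\in X_+$ and $\varphi\in Y_x$.
\item[\textnormal{(ii)}] If \eqref{super} holds, there is $t_1$ such that $j,e,i,r\ge c$ for all $t\ge t_1$, $x\in X$ and $\varphi\in Y_x$. The time $t_1$ depends on the solution only through $t_0$ and the infimum in $\mathbf{(A5)}$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app-persist}.

\begin{remark}\label{re-SIRS}
In the SIRS model the incidence flows directly into $I$. All statements remain true with $\iota=\infty$ in the definitions of $\kappa$, $b$ and $\Theta$. In \eqref{vertex}, drop $e$ and take $\dot i=k_2(j-i)$ with $k_2=\gamma+d_3$. Put $w_1=0$ and $w_2k_2=w_0k_0$, and evaluate $\cE$ at $e=i$. Delete $\Psi(e)/k_1$ from $W$, and replace $\Psi(j/e)$ by $\Psi(j/i)$ in $D$. In the proof of Theorem~\ref{th-A}(i), use the equation for $I$ in place of that for $E$. Nothing else changes.
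\end{remark}

\section{Applications}\label{sect-appl}

\subsection{Multi-group models on finite networks}

\begin{corollary}\label{cor-finite}
Consider the SEIRS model \eqref{finite}, or its SIRS version, on a finite strongly connected digraph, with rates as in $\mathbf{(A2)}$. Bounded transmission delays and an incidence function as in $\mathbf{(A3)}$ are allowed. Let $\cR_0$ be the spectral radius of the matrix $(b_xa_{xy})$.
\begin{enumerate}
\item[\textnormal{(i)}] If $\cR_0\le1$, every solution converges to the disease-free equilibrium.
\item[\textnormal{(ii)}] If $\cR_0>1$, the endemic equilibrium is unique and stable. Every solution with some $E_x(0)+I_x(0)>0$ converges to it exponentially fast.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Perron--Frobenius theorem, \eqref{super} is equivalent to $\cR_0>1$. By strong connectivity, a fixed point of $\cT$ is either zero or positive everywhere. So $I^*=0$ if $\cR_0\le1$. If some $E_x(0)+I_x(0)$ is positive, strong connectivity makes all $I_y$ positive after a finite time, which is $\mathbf{(A5)}$. Now apply Theorem~\ref{th-A}. Uniqueness follows because every endemic equilibrium is itself a solution satisfying $\mathbf{(A5)}$.
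\end{proof}

The novelty is in (ii). With one group it includes the delayed SIRS model without the restriction on $\sigma$ used in \cite{ENM12}.

\subsection{Dense and sparse graph limits}

\begin{example}
Let $\eta_x(\rd y)=a(x,y)\rd y$ on $[0,1]$, where $a$ is bounded above and away from zero, and not necessarily symmetric. The values $\cK^N1(x)$ are comparable for all $x$, uniformly in $N$. So \eqref{super} holds exactly when the spectral radius of $\cK$ exceeds one. Otherwise $I^*=0$, since a non-zero fixed point of $\cT$ is bounded away from zero.
\end{example}

\begin{example}
The circle and spherical graphops of \cite{KX22} have fibres of constant mass. For constant $b$, condition \eqref{super} reads $b\,\eta_x(X)>1$. For variable coefficients, and for the limit of any sequence of undirected graphs of bounded degree, Theorem~\ref{th-B} applies whether or not \eqref{super} holds.
\end{example}

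\subsection{Approximation for all times}

The discretization in \cite{KX22} converges on bounded time intervals. Above the threshold this restriction disappears.

\begin{corollary}
Let $\nu$ and $\nu^k$, $k\in\N$, be solutions on the same vertex space $X$, for possibly different DGMs and coefficients. Suppose that $\mathbf{(A1)}$--$\mathbf{(A5)}$ and \eqref{super} hold for all of them with the same $\beta$ and the same constants. If $d_\infty(\nu^k_t,\nu_t)\to0$ uniformly on bounded time intervals, then $\sup_{t\ge0}d_\infty(\nu^k_t,\nu_t)\to0$.
\end{corollary}

\begin{proof}
The proofs of Proposition~\ref{prop-eq} and Theorem~\ref{th-A} show that \eqref{exp} holds with common $C$ and $\delta$. Hence $d_\infty(\nu^k_t,\nu_t)\le d_\infty(\nu^k_T,\nu_T)+4C\re^{-\delta T}$ for $t\ge T$. Let $k\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Discussion and outlooks}\label{sect-disc}

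In the situations covered here, the network determines the endemic state but cannot prevent convergence to it. Recurrent waves in a deterministic network model must therefore have another source, such as seasonal forcing, behavioural feedback, or non-exponential stage durations.

Some cases remain open. For a \emph{directed} DGM with $I^*\neq0$ but $\inf I^*=0$, we prove convergence only at the vertices where $I^*$ vanishes. This case does not occur on finite strongly connected networks. We do not treat $d_1>\min\{d_2,d_3,d_4\}$, nor infectious exposed individuals. Finally, Theorems~\ref{th-A} and~\ref{th-C} show that there is a smallest number of latent stages for which some network destabilizes the endemic equilibrium. We have not determined this number.

\section{Proofs of main results}\label{sect-proof}

\subsection{Proof of Theorem~\ref{th-A}}

\begin{proof}
\emph{Step I. Proof of (i).} Let
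\[
u(x)=\limsup_{t\to\infty}\max_{\varphi\in Y_x}I(t,x,\varphi),\qquad\bar\lambda=A\beta(u).
\]
By Fatou's lemma, $\limsup_{t\to\infty}\lambda(t,x)\le\bar\lambda(x)$. By Proposition~\ref{prop-wp}, $S\le S^0-E+C\re^{-ct}$. The equation for $E$ then gives
\[
\limsup_{t\to\infty}\max_\varphi E\le\frac{\bar\lambda S^0}{\iota+d_2+\bar\lambda},
\qquad\text{and so}\qquad u\le\frac{b\bar\lambda}{1+\bar\lambda/(\iota+d_2)} .
\]
Choose $\varepsilon\in(0,1]$ with $\varepsilon\Theta(\iota+d_2)\le1$ on $X$. Since $\beta(\varepsilon u)\ge\varepsilon\beta(u)$, we obtain
\[
\cT(\varepsilon u)\ge\frac{\varepsilon b\bar\lambda}{1+\varepsilon\Theta\bar\lambda}\ge\varepsilon u .
\]
Thus $\varepsilon u\le I^*$ by Proposition~\ref{prop-eq}, and $\bar\lambda\le\lambda^*/\varepsilon$. If $I^*(x)=0$, then $\lambda^*(x)=0$ and $\lambda(t,x)\to0$. Now \eqref{charac} shows that $E,I,R\to0$ and $S\to S^0$.

\medskip
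\emph{Step II. Exponential convergence.} The equivalence in (ii) is part of Proposition~\ref{prop-eq}. Assume \eqref{super} and $\mathbf{(A5)}$, so that $\lambda^*\ge c$ on $X$. By Lemmas~\ref{le-aux} and~\ref{le-persist}, there is $t_1\ge t_*$ such that the hypotheses of Lemma~\ref{le-coercive} hold for all $t\ge t_1$. Choose $\delta\in(0,\varepsilon]$ smaller than the exponent $c$ in Lemmas~\ref{le-aux} and~\ref{le-jensen}, and so small that
\[
\vartheta:=(1-\varepsilon)\re^{\delta\bar\tau}<1 .
\]
Proposition~\ref{prop-diss} and Lemma~\ref{le-coercive} give
\[
\dot W+\delta W+\Psi(i)\le(1-\varepsilon)\Psi(q),\qquad t\ge t_1 .
\]
Put $t_2=t_1+\bar\tau$ and
\[
Q(T)=\sup_{x\in X}\sup_{\varphi\in Y_x}\int_{t_2}^T\re^{\delta t}\,\Psi(i(t,x,\varphi))\,\rd t<\infty .
\]
We multiply the differential inequality by $\re^{\delta t}$, integrate over $[t_2,T]$, and use Lemma~\ref{le-jensen}. The value $W(t_2)$ is uniformly bounded, because $(\Psi(n)+\Psi(m))/\alpha\le C\alpha$ by Lemma~\ref{le-aux}. The function $\Psi(i)$ is bounded on $[t_1,t_2]$. Hence
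\begin{equation}\label{gain}
\re^{\delta T}W(T)+\int_{t_2}^T\re^{\delta t}\Psi(i)\,\rd t\le C_1+\vartheta\,Q(T),
\end{equation}
where $C_1\le C\re^{\delta t_2}$ does not depend on $x$, $\varphi$ or $T$. Taking the supremum gives $Q(T)\le C_1/(1-\vartheta)$. Then \eqref{gain} gives $W(T)\le C_1\re^{-\delta T}/(1-\vartheta)$. By Lemmas~\ref{le-coercive} and~\ref{le-aux}(i), this proves \eqref{exp} with exponent $\delta/2$.

\medskip
\emph{Step III. Stability.} Suppose that the initial history is supported within distance $\rho$ of $\phi^*$. Consider only characteristics starting in $\supp(\nu_0)_x$, and start \eqref{vertex} from $z(0)=\one$. Then $n(0)=m(0)=1$ and $W(0)=0$. The transients in the proof of Lemma~\ref{le-aux}(i) are now bounded by $C\rho\,\re^{-ct}$.

As long as all these characteristics stay in a fixed small neighbourhood of $\phi^*$, and $\rho$ is small, all variables of Section~\ref{sect-vertex} lie in $[1/2,2]$. Lemma~\ref{le-jensen} then holds from time zero with errors $C\rho\,\re^{-ct}$. The sign of $I-I^*i$ is not needed here, since $\Psi$ is Lipschitz near $1$. The history contributes at most $C\rho^2$. So \eqref{gain} holds with $t_2=0$ and $C_1\le C\rho$, and therefore $|\phi-\phi^*|\le C\sqrt\rho$. The characteristics are uniformly Lipschitz in time. For small $\rho$ they thus never leave the neighbourhood.
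\end{proof}

\subsection{Proof of Theorem~\ref{th-B}}

\begin{proof}
By Theorem~\ref{th-A}(i), it suffices to consider $x\in X_+$.

\medskip
\emph{Step I. An invariant measure.} If $x\notin X_+$, then $\lambda^*(x)=0$, so $\eta_x$ gives no mass to $X_+\times[0,\bar\tau]$. By symmetry, the hypothesis of Lemma~\ref{le-jensen} holds for $\mu_X$-a.e.\ $x\in X_+$. On $X_+$ define the finite measure
\[
\varpi(\rd x)=\lambda^*(x)\,\beta(I^*(x))\,\mu_X(\rd x).
\]
It is equivalent to the restriction of $\mu_X$ to $X_+$, and $\int\rd\varpi/\lambda^*<\infty$. The measure
\[
\varpi(\rd x)P_x(\rd y\times[0,\bar\tau])=\beta(I^*(x))\,\beta(I^*(y))\,\mu_X(\rd x)\,\eta_x(\rd y\times[0,\bar\tau])
\]
is symmetric. Hence both of its marginals equal $\varpi$.

\medskip
\emph{Step II. The total dissipation is finite.} Let $\langle\cdot\rangle$ denote integration with respect to $\rd(\nu_0)_x(\varphi)\,\varpi(\rd x)$. Put $t_1=\max\{t_*,t_0+\bar\tau+2\}$ and $t_2=t_1+\bar\tau$. By Lemmas~\ref{le-aux} and~\ref{le-persist}(i), on each compact subinterval of $[t_1,\infty)$ the functions $\Psi(e)$, $\Psi(i)$, $\Psi(r)$ and $\Psi(s)/k_0$ are bounded by a multiple of $1/\lambda^*$. Moreover,
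\[
(\Psi(n)+\Psi(m))/\alpha\le C\alpha/(\lambda^*)^2\le C/\lambda^*.
\]
Thus $\langle W(t_2)\rangle$ is finite and $\langle\Psi(i(t))\rangle$ is locally bounded. By Lemma~\ref{le-jensen}, Step I and Tonelli's theorem,
\[
\int_{t_2}^T\langle\Psi(q)\rangle\,\rd t\le\int_{t_1}^T\langle\Psi(i)\rangle\,\rd t+C\int\frac{\rd\varpi}{\lambda^*} .
\]
Integrating \eqref{diss} and using $W\ge0$, we conclude that
\[
\int_{t_2}^\infty\langle D\rangle\,\rd t\le\langle W(t_2)\rangle+\int_{t_1}^{t_2}\langle\Psi(i)\rangle\,\rd t+C\int\frac{\rd\varpi}{\lambda^*}<\infty .
\]

\medskip
\emph{Step III. Convergence.} For almost every $(x,\varphi)$ we have $\int_{t_2}^\infty D\,\rd t<\infty$. Fix such a pair. The function $z$ is bounded and Lipschitz in time, and $n\in[c,C]$. With $\rho=r/n$, Lemma~\ref{le-key} gives
\[
D\ge\kappa\Psi(1/n)+\kappa w_3\,(\rho\log\rho-\rho+1).
\]
Both terms on the right are non-negative, integrable and uniformly continuous in time, so they tend to zero. Hence $n\to1$ and $r\to1$.

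A convergent function with uniformly continuous derivative has derivative tending to zero. Applying this to $r$ gives $i\to1$, and applying it to $i$ gives $e\to1$. Then $s\to1$ by \eqref{nm}. By Lemma~\ref{le-aux}(i), $\phi(t,x,\varphi)\to\phi^*(x)$. Dominated convergence in $\varphi$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th-C}}

\begin{proof}
Let each group have size one, and let the force of infection on group $x\in\mathbb{Z}/N\mathbb{Z}$ be $BI_{x-1}$. The case $N=1$ is a single group. Put $\lambda^*=3\pi/4$ and $B=L\bigl(1+\lambda^*(1+1/\sigma)\bigr)$. Then the endemic equilibrium is the same in all groups and has force of infection $\lambda^*$.

Consider a mode $\re^{\zeta t}$ of the linearization with $\operatorname{Re}\zeta\ge0$, and let $j_x$ be the relative perturbation of the incidence. The relative perturbations of $I_x$ and $S_x$ are $Fj_x$ and $-\lambda^*Uj_x$, where
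\[
F(\zeta)=(1+\zeta/L)^{-L},\qquad U(\zeta)=\frac{1-F(\zeta)}{\zeta}+\frac{F(\zeta)}{\sigma+\zeta}.
\]
So $\zeta$ is an eigenvalue exactly when the system $(1+\lambda^*U)j_x=Fj_{x-1}$ has a non-zero solution. Put $G=F/(1+\lambda^*U)$.

At $\zeta_0=3\pi\mathrm{i}/2$ we have $F\to\mathrm{i}$ and $1+\lambda^*U\to(1-\mathrm{i})/2$ as $L,\sigma\to\infty$. Hence $|G(\zeta_0)|\to\sqrt2$. Fix $L$ such that $|G(\zeta_0)|>1$ for all large $\sigma$.

For $N=1$ the eigenvalues are the zeros of
\[
1+\lambda^*U-F=(1-F)(1+\lambda^*/\zeta)+\frac{\lambda^*F}{\sigma+\zeta}.
\]
On the closed right half-plane the first term has no zero (its value at $0$ is $\lambda^*$) and tends to $1$ at infinity. It is therefore bounded away from zero. The second term is at most $\lambda^*/\sigma$ in modulus. So the single group is linearly asymptotically stable for large $\sigma$. Fix such a $\sigma$ with $|G(\zeta_0)|>1$.

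The function $G$ is meromorphic and non-constant, and it tends to zero at infinity. Since $|G(\zeta_0)|>1$, there is $\zeta_1$ with $\operatorname{Re}\zeta_1>0$ and $|G(\zeta_1)|=1$. The image of a small disc around $\zeta_1$ is open, so it contains an $N$-th root of unity for every large $N$. If $G(\zeta)$ is such a root, then $j_x=G(\zeta)^x$ is a growing mode on the cycle of length $N$.
\end{proof}

\appendix

\section{Proofs of Propositions~\ref{prop-wp} and~\ref{prop-eq}}\label{app-prelim}

\begin{proof}[Proof of Proposition~\ref{prop-wp}]
For a given bounded measurable $\lambda\ge0$, the system \eqref{charac} is affine and preserves $\R^4_+$. It satisfies $\frac{\rd}{\rd t}|\phi|\le d_1(S^0-|\phi|)$, with equality for a closed population. This gives the invariance of $Y_x$ and the bound on $|\phi|$.

Let $\lambda'$ be the function obtained from the resulting flow through \eqref{force}. It is bounded by $M'\sup_xA1(x)$, where $M'$ bounds $|\phi|$ on all $Y_x$. Since $\beta$ is $1$-Lipschitz, Gronwall's inequality gives, on bounded time intervals,
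\[
\sup_x|\lambda_1'-\lambda_2'|(t,x)\le C\int_0^t\sup_x|\lambda_1-\lambda_2|(t',x)\,\rd t' .
\]
Picard iteration yields a unique fixed point.

For an open population, $\dot S\ge c-CS$, so $S\ge c$ for $t\ge1$. For a closed population, some compartment is at least $S^0/4$ at time $t-1$. All outflow rates are bounded, and the rates along $E\to I\to R\to S$ are bounded below. Integrating along this chain gives $S(t)\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-eq}]
The functions $b$, $\kappa$ and $\Theta$ are bounded above and away from zero; for an open population note that $1-\kappa\ge d_1/(\iota+d_2)$. The map $\cT$ is monotone and bounded by $u_0=\sup b/\Theta$. So $\cT^ku_0$ decreases to a function $I^*$, which is a fixed point by dominated convergence. If $u\le\cT u$, then $u\le\cT^ku_0$ for all $k$. The bounds on $\phi^*$ follow from the formulas for the rest point.

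Suppose that $\cK^N1\ge\varrho^N$ with $\varrho>1$. Then $v=\sum_{k<N}\varrho^{-k}\cK^k1$ is bounded and satisfies $v\ge1$ and $\cK v\ge\varrho v$. Since $\beta'(0)=1$, we have $\cT(\varepsilon v)\ge\varepsilon v$ for small $\varepsilon$. Hence $I^*\ge\varepsilon$.

Conversely, let $\inf I^*>0$. Then $\cK I^*\ge b\lambda^*=(1+\Theta\lambda^*)I^*\ge\varrho I^*$ for some $\varrho>1$. So $\cK^N1\ge c\varrho^N$, which gives \eqref{super}.
\end{proof}

\section{Proof of Lemma~\ref{le-aux}}\label{app-aux}

\begin{proof}
(i) Let $J=\lambda S$, regarded as a given function of time. Let $\hat\phi$ solve \eqref{charac} with the term $\lambda S$ replaced by $J$, and with $\hat\phi(0)=(S^0,0,0,0)$. The equilibrium relations are
\[
\lambda^*S^*=(\iota+d_2)E^*,\quad \iota E^*=(\gamma+d_3)I^*,\quad\gamma I^*=k_3R^*,\quad\sigma R^*=\kappa\lambda^*S^*,
\]
together with $d_1(S^0-S^*)=(1-\kappa)\lambda^*S^*$. So $\hat\phi/\phi^*$, taken componentwise, solves \eqref{vertex}, except that $k_1$ and $k_2$ may be interchanged. Convolutions commute, so this interchange does not affect $i$, $r$ or $s$. Hence
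\[
\hat S=S^*s,\qquad\hat I=I^*i,\qquad\hat R=R^*r,\qquad \hat E=E^*\Bigl(i+\frac{k_2(e-i)}{\gamma+d_3}\Bigr).
\]
The difference $\phi-\hat\phi$ solves a homogeneous linear system with no incidence. Its last three components are non-negative and decay exponentially. Its first component decays as well: for an open population because $d_1\ge c$, and for a closed one because the four components have sum zero. This proves (i).

(ii) We have $J\le C$, so $j\le C/\lambda^*$, and the same bound holds for $e,i,r$. Also $\alpha\le w_0k_0\le\lambda^*$. For a closed population, $\alpha=0$ and $w_0=1/(1+\Theta\lambda^*)=S^*/S^0$, so $n\equiv m\equiv1$. For an open population, $z(0)$ is the rest point of \eqref{vertex} with $j=0$. By \eqref{nm-dot}, $n(0)=m(0)=1+\alpha/d$. The equations \eqref{nm-dot} then bound $|n-1|$ and $|m-1|$ by $(\alpha/d)\sup|1-i|\le C\alpha/\lambda^*$.

(iii) By (i) and Proposition~\ref{prop-wp}, $s\in[c,C]$ after a bounded time. Since $w_0\ge c$, we then have $n\ge w_0s\ge c$. By (ii), $|n|,|m|\le C$. By \eqref{nm-dot}, $m\ge c$ after a further bounded time.
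\end{proof}

\section{Proof of Lemma~\ref{le-persist}}\label{app-persist}

\begin{proof}
(i) We have $\dot I\ge-CI$, and $\beta(I)\ge cI$ on the sets $Y_x$. By $\mathbf{(A5)}$, there is a constant $\varepsilon_1>0$ such that for $t\ge t_0+\bar\tau$,
\begin{equation}\label{seed}
\lambda(t,x)\ge\varepsilon_1\re^{-Ct}A1(x)\ge c\,\varepsilon_1\re^{-Ct}\lambda^*(x).
\end{equation}
Since $S\ge c$ for $t\ge1$, this gives the lower bound for $j$. Integrating \eqref{vertex} over one unit of time gives it for $e,i,r$.

(ii) Put $l=\lambda/\lambda^*$ and $\underline l(t)=\inf_xl(t,x)$, so that $j=lS/S^*\le C$. Choose $a>0$ with $S^0/S^*=1+\Theta\lambda^*\ge1+4a$ on $X$.

In the notation of Appendix~\ref{app-aux}, $S^0-\hat S$ is the convolution of $J$ with a kernel bounded by $C\re^{-ct}$. Hence for $t'\ge T_1$,
\[
S(t')\ge S^0-C\int_{t'-T_1}^{t'}j-C\re^{-cT_1}.
\]
Fix $T_1$ and $\xi>0$ such that $\int_{t'-T_1}^{t'}j\le\xi$ implies $S(t')/S^*\ge1+3a$. The function $i$ is the convolution of $j$ with a probability density $g$ on $\R_+$, which has uniformly exponential tails and satisfies $g(u)\ge cu\,\re^{-Cu}$. Fix $T_2$ with $\int_0^{T_2}g\ge(1+a)/(1+3a)$, and let $T=T_1+T_2$.

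Suppose that $t\ge T$ and that $l\ge\varepsilon$ on $[t-T,t]$. If $\int_{t-T}^tj\le\xi$, then $j\ge(1+3a)\varepsilon$ on $[t-T_2,t]$, so $i(t)\ge(1+a)\varepsilon$. Otherwise, since $j\le C$, the integral of $j$ over $[t-T,t-\xi/(2C)]$ is at least $\xi/2$. Then $i(t)\ge c_0$ for a constant $c_0\in(0,1]$.

By $\mathbf{(A3)}$ and Lemma~\ref{le-aux}(i), $\beta(I)/\beta(I^*)\ge\min\{1,i\}$. With $T'=T+\bar\tau$, we therefore obtain from \eqref{force}
\begin{equation}\label{growth}
\underline l(t)\ge\min\Bigl\{c_0,\ (1+a)\inf_{[t-T',t]}\underline l\Bigr\},\qquad t\ge T' .
\end{equation}
Let $t_0'=t_0+\bar\tau$, and let $\varepsilon_0$ be the minimum of $c_0$ and the infimum of $\underline l$ over $[t_0',t_0'+T']$. It is positive by \eqref{seed}. For any $t>t_0'$, the infimum $v$ of $\underline l$ over $[t_0',t]$ is positive. By \eqref{growth}, $v\ge\min\{\varepsilon_0,(1+a)v\}$, so $v\ge\varepsilon_0$. Iterating \eqref{growth} gives
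\[
\underline l(t)\ge\min\{c_0,(1+a)^k\varepsilon_0\}\qquad\text{for } t\ge t_0'+kT'.
\]
So $l\ge c_0$, and hence $j\ge c$, after a time which depends on the solution only through $t_0$ and $\varepsilon_1$. One unit of time later, $e,i,r\ge c$.
\end{proof}

\end{document}
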